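\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}

\begin{document}

\title{An Approximability Dichotomy for $H$-Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed connected graph $H$ with $k$ vertices, $H$-Transversal is the problem of deleting the fewest vertices of an input graph so that no subgraph isomorphic to $H$ remains. The trivial factor $k$ is optimal up to a constant when $H$ is 2-connected or a double star, whereas stars and paths admit a factor $O(\log k)$.

We locate the boundary between these behaviors for every hereditary class of patterns that omits some broom. This includes all hereditary classes of bounded degree or bounded diameter. Either every pattern in the class admits an $O(\log k)$-approximation, or infinitely many are hard to approximate within $k^{\Omega(1)}$, and an explicit condition decides which. For bounded degree the hardness is $\Omega(k/\log k)$, and a class is easy exactly when its members are graphs of bounded size with a bounded number of pendant paths attached. The hardness results assume the Unique Games Conjecture and $\mathsf{NP}\not\subseteq\mathsf{BPP}$.

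The main ingredient is an $O((c+\ell)^4\log k)$-approximation algorithm for every pattern that consists of $c$ vertices and $\ell$ pendant paths of arbitrary lengths.
\end{abstract}

\section{Introduction}

Let $H$ be a connected graph with $k\ge 2$ vertices. A \emph{copy} of $H$ in a graph $G$ is a subgraph isomorphic to $H$, not necessarily induced. A \emph{transversal} is a set of vertices that meets every copy, and \emph{$H$-Transversal} is the problem of finding a smallest one. Vertex Cover is the case $H=K_2$. Deleting a maximal family of disjoint copies gives a $k$-approximation, and the basic question is which patterns allow a much better ratio.

Guruswami and Lee~\cite{GL} proved that no 2-connected pattern does, and gave an $O(\log k)$-approximation for stars. Lee~\cite{LeePath} obtained the same ratio for paths. This suggested that all trees might be easy (see the survey~\cite{FKLM}), but Lee and Wang~\cite{LW} showed that double stars are hard to approximate within $\Omega(k)$. As they noted, a characterization of approximability was not known.

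We give such a characterization for a wide range of hereditary classes of patterns. Neither connectivity nor acyclicity marks the boundary. For example, $K_5$ with a long path hanging from each vertex admits an $O(\log k)$-approximation. On the other hand, a long path with two leaves attached at each end is hard to approximate within $\Omega(k/\log k)$.

\subsection{Problems and Our Results}

Throughout, $H$ is fixed and the exponent of a polynomial running time may depend on it. Two kinds of patterns turn out to be easy.

\begin{definition}
A nonempty set $C\subseteq V_H$ is a \emph{core} if each component of $H-C$ is a path that is joined to $C$ by exactly one edge, at an end of the path. These paths are the \emph{legs}. We write $\sigma(H)$ for the minimum, over all cores $C$, of $|C|$ plus the number of legs.
\end{definition}

\begin{definition}
A tree is \emph{$t$-bristled} if it arises from a tree $T$ with at most $t$ vertices by attaching any number of leaves to vertices in one color class of the bipartition of $T$.
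\end{definition}

Paths have $\sigma=2$, and stars are $1$-bristled. A class of connected graphs is \emph{hereditary} if it contains all connected induced subgraphs of its members. A \emph{broom} is a path on $b\ge2$ vertices with $b$ leaves attached to one end. A \emph{subdivided star} is obtained from $K_{1,D}$, $D\ge 3$, by subdividing every edge once. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mathcal H$ be a hereditary class of connected graphs that omits at least one broom.
\begin{itemize}
\item If for some $t$ every $H\in\mathcal H$ has $\sigma(H)\le t$ or is $t$-bristled, then $H$-Transversal has an $O(\log k)$-approximation algorithm for every $H\in\mathcal H$. The hidden constant depends only on $t$.
\item Otherwise, assuming the Unique Games Conjecture and $\mathsf{NP}\not\subseteq\mathsf{BPP}$, there are infinitely many $H\in\mathcal H$ for which no polynomial time algorithm achieves a factor $k^{c}$, where $c>0$ is an absolute constant. If $\mathcal H$ also omits a subdivided star, then $k^c$ can be replaced by $\Omega(k/\log k)$.
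\end{itemize}
\end{theorem}

A class of bounded degree omits a broom and a subdivided star, and its $t$-bristled trees have bounded size. For such a class the ratio is therefore logarithmic if $\sigma$ is bounded and almost linear if it is not. The first half of Theorem~\ref{thm:main} follows from two algorithms, which apply to individual patterns.

\begin{theorem}\label{thm:legs}
For every connected $H$, $H$-Transversal has a deterministic polynomial time approximation algorithm with ratio $O(\sigma(H)^4\log k)$.
\end{theorem}

\begin{theorem}\label{thm:bristled}
For every $t$-bristled tree $H$, $H$-Transversal has a deterministic polynomial time approximation algorithm with ratio $O(t2^t(t+\log k))$.
\end{theorem}

For the second half we show that the class contains infinitely many \emph{obstructions}. These are the following graphs, where $D\ge3$.
\begin{enumerate}
\item[(a)] 2-connected graphs.
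\item[(b)] \emph{Odd double brooms}: a path of odd length at most $D$ with $D$ leaves attached to each end.
\item[(c)] \emph{Dumbbells}: two disjoint connected graphs $J_1,J_2$, each with at most five vertices, joined by a new path from $u_1\in V_{J_1}$ to $u_2\in V_{J_2}$, where $u_i$ has degree at least two in $J_i$.
\item[(d)] \emph{Friendship graphs}: $D$ triangles that share one vertex and are otherwise disjoint.
\item[(e)] \emph{Cyclic stars}: a connected graph $J$ that contains a cycle, with $D\ge|V_J|$ leaves attached to one of its vertices.
\item[(f)] Subdivided stars.
\end{enumerate}
Hardness within $\Omega(k)$ is known for (a)~\cite{GL} and (b)~\cite{LW}. We treat the other four families.

\begin{theorem}\label{thm:hard}
Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, $H$-Transversal cannot be approximated within $\Omega(k)$ for friendship graphs and cyclic stars, within $k^{\Omega(1)}$ for subdivided stars, or, assuming the Unique Games Conjecture, within $\Omega(k/\log k)$ for dumbbells. Here $k$ is sufficiently large and all hidden constants are absolute.
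\end{theorem}

The Unique Games Conjecture (UGC)~\cite{Khot} is used only for dumbbells. A proof of it was announced in a recent preprint~\cite{UGT}.

\subsection{Related Work and Special Cases}

Lund and Yannakakis~\cite{LY} proved APX-hardness of vertex deletion to any nontrivial hereditary property. Br\"ustle et al.~\cite{BEHKM} studied when the factor $k$ can be improved at all, and obtained $k-\frac12$ for patterns with a leaf and at least three vertices. Our format, a classification of hereditary classes through unavoidable hard subfamilies, follows the work of Jansen and Marx~\cite{JM} on finding and packing subgraphs.

\subsubsection{Paths}
Lee's algorithm~\cite{LeePath} cuts the input into pieces with small optimum and solves each piece exactly. Gupta et al.~\cite{GLLMW} extended it to deletion problems whose target graphs have bounded treewidth, which covers trees with at most three leaves. Theorem~\ref{thm:legs} also ends by solving small pieces, and Lemma~\ref{lem:shatter} adapts a charging argument from these papers. However, our target graphs can have unbounded treewidth. A spider with four legs occurs in no cubic graph, and a triangle with a tail occurs in no bipartite graph.

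We replace bounded treewidth by a version of Menger's theorem for long paths (Lemma~\ref{lem:long}). In the version of Montejano and Neumann-Lara~\cite{MN}, the separator grows with the length of the paths. Ours does not, at the price of destroying only much longer paths. We also use region growing~\cite{GVY} and the round-or-cut use of the ellipsoid method~\cite{CFLP}.

\subsubsection{Stars}
The lower bound of Lee and Wang applies to trees with a vertex of large degree in each color class. Theorem~\ref{thm:bristled} is a converse for trees with boundedly many internal vertices, and it contains the star algorithm's guarantee from~\cite{GL} as the case $t=1$. Theorem~\ref{thm:hard} shows that the converse fails for general trees: subdivided stars are hard, and so are dumbbells of maximum degree three that contain no cycle.

\subsection{Open Problems}
Our classification is incomplete for classes that contain every broom. For these classes, the proof in Section~\ref{sec:dichotomy} leaves one type of pattern undecided: trees obtained from a tree of bounded $\sigma$ by attaching leaves to core vertices in one color class. A logarithmic approximation for these trees would extend the dichotomy to all hereditary classes. The difficulty is that a rerouted leg may use vertices that are needed as leaves.

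We also leave open the best exponent for subdivided stars, whether Theorem~\ref{thm:legs} can be achieved in time $f(k)n^{O(1)}$, and the corresponding classification for $H$-Packing.

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and the results we cite. Sections~\ref{sec:legs} and~\ref{sec:hard} prove Theorems~\ref{thm:legs} and~\ref{thm:hard}, and Section~\ref{sec:dichotomy} derives Theorem~\ref{thm:main}. Appendix~\ref{sec:bristled} proves Theorem~\ref{thm:bristled}.

\section{Preliminary}\label{sec:prelim}

\noindent{\bf Notation.}
The input is $G=(V,E)$ with $n=|V|$, and $\OPT$ is the minimum size of a transversal. The set $N(B)$ consists of the vertices outside $B$ with a neighbor in $B$. For $x\in\mathbb R^V$ and a vertex set or subgraph $B$, we write $x(B)$ for the sum of $x_v$ over its vertices, and call this its \emph{mass}. An \emph{$L$-path} has $L$ vertices, while the \emph{length} of a path counts edges. Disjoint means vertex-disjoint. An $A$--$W$ path meets $A$ only in its first vertex and $W$ only in its last.

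A set $S$ is \emph{linked from $A$} if there are $|S|$ disjoint paths that start in $A$ and end at the vertices of $S$. These sets are the independent sets of a matroid~\cite{Perfect}. In particular, if $S$ and $S'$ are linked from $A$ and $|S'|>|S|$, then so is $S\cup\{y\}$ for some $y\in S'\setminus S$.

\medskip\noindent{\bf Known hard patterns.}
\begin{theorem}[\cite{GL,LW}]\label{thm:known}
Let $\epsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, $H$-Transversal cannot be approximated within $k-1-\epsilon$ if $H$ is 2-connected, or within $\Delta-1-\epsilon$ if $H$ is a tree with a vertex of degree at least $\Delta\ge3$ in each color class.
\end{theorem}

\noindent{\bf $D$-HVC.}
This is the minimum vertex cover problem on $D$-uniform hypergraphs.
\begin{theorem}[\cite{DGKR}]\label{thm:hvc}
For $D\ge3$ and $\epsilon>0$, it is NP-hard to distinguish $D$-uniform hypergraphs that have a vertex cover with at most a $\frac{1+\epsilon}{D-1}$ fraction of the vertices from those in which every vertex cover has at least a $1-\epsilon$ fraction.
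\end{theorem}

\noindent{\bf Length-Bounded Vertex Cut.}
Given an undirected graph with nonadjacent terminals $s,t$, the goal is to delete the fewest nonterminal vertices so that no $s$--$t$ path of length at most $l$ remains.
\begin{theorem}[\cite{LeeCut}]\label{thm:lbc}
Assuming the UGC, for every sufficiently large constant $l$, Length-Bounded Vertex Cut is NP-hard to approximate within $\Omega(l)$.\footnote{Theorem 1.3 of~\cite{LeeCut} is stated for infinitely many $l$. Its construction has a free integer parameter $r$ and gives $l=\Theta(r)$. Subdividing the edges at $s$ raises $l$ by one without changing the optimum, so all large $l$ are covered.}
\end{theorem}

\noindent{\bf Label Cover.}
An instance is a bipartite graph $(U,W,E_0)$ with label sets $\Sigma_U,\Sigma_W$ and a map $\pi_e:\Sigma_U\to\Sigma_W$ for each edge. A labeling satisfies $e=uw$ if $\pi_e$ maps the label of $u$ to the label of $w$. The \emph{value} is the largest fraction of edges that one labeling satisfies.
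\begin{theorem}[\cite{ALMSS,Feige,Raz}]\label{thm:lc}
There is $\gamma\in(0,1]$ such that, for every integer $r\ge1$, it is NP-hard to distinguish value $1$ from value at most $2^{-\gamma r}$ on instances in which $|\Sigma_U|=7^r$, all degrees in $U$ are $3^r$, and all degrees in $W$ are $5^r$.
\end{theorem}

\section{Patterns with Few Legs}\label{sec:legs}

This section proves Theorem~\ref{thm:legs}. Fix a core $C$ with $\ell$ legs and $p:=|C|+\ell=\sigma(H)\le k$.

If a fractional solution puts constant mass on the core of a copy, threshold rounding destroys that copy and loses only $O(p)$. The difficult copies are those whose mass is spread along the legs. We show that a transversal which spares the core and the beginning of every leg must trap one leg in a region without long paths, whose boundary has only $O(p)$ vertices outside the transversal. A linear program describes these regions, and region growing cuts them off.

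To lose only a factor $\log k$, we need the regions to have small mass with respect to the fractional solution itself. This requirement is not convex, and we meet it by letting the linear program change during the ellipsoid method.

\medskip\noindent{\bf Long paths.}

\begin{lemma}\label{lem:long}
Let $q,L\ge1$ and $\Lambda=4L^2(qL)^{2q}$. For every graph $G$ and vertex set $A$, one of the following holds.
\begin{itemize}
\item There are $q$ disjoint $L$-paths that start in $A$.
\item There is a set $Z$ with $|Z|<2q$ such that no component of $G-Z$ that meets $A$ contains a $\Lambda$-path.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose the first outcome fails. Put $L_j=L(qL)^{q-j}$, and let $j\in\{0,\dots,q\}$ be largest such that there are $j$ disjoint $L_j$-paths $P_1,\dots,P_j$ starting in $A$. Then $j<q$. Let $T$ be the vertex set of these paths, so $|T|\le L_0$, and put $M=L_{j+1}$.

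Let $W$ be the union of the components of $G-T$ that contain a $2M$-path. Every vertex of $W$ starts an $M$-path inside $W$: walk to the $2M$-path and follow its longer part. A path that avoids $W$ has at most $|T|+(|T|+1)(2M-1)<4L_0^2=\Lambda$ vertices. So if fewer than $2q$ vertices meet all $A$--$W$ paths, the second outcome holds.

Otherwise Menger's theorem gives $2q$ disjoint $A$--$W$ paths. Fewer than $q$ of them have $L$ or more vertices, so we can choose $Q_1,\dots,Q_{j+1}$ among them with fewer than $L$ vertices each. Let $y_1,\dots,y_{j+1}$ be their ends in $W$. Cut each $P_i$ into $qL$ consecutive blocks of $M$ vertices. The chosen paths have fewer than $qL$ vertices in total, so some block $I_i$ of $P_i$ avoids all of them. Let $w_i$ be the first vertex of $I_i$.

Let $G_0$ be the union of $Q_1,\dots,Q_{j+1}$ and the initial segments of the $P_i$ ending at the $w_i$. In $G_0$, both $\{w_1,\dots,w_j\}$ and $\{y_1,\dots,y_{j+1}\}$ are linked from $A$. Hence so is $\{w_1,\dots,w_j,y\}$ for some $y\in\{y_1,\dots,y_{j+1}\}$. The only vertices of $W$ in $G_0$ are the $y_i$. Each has degree at most one in $G_0$, and is isolated if it lies in $A$. So the linkage meets $W$ only in $y$. Also, $I_i$ meets $G_0$ only in $w_i$.

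Extend the path ending at $w_i$ along $I_i$, and the path ending at $y$ by an $M$-path inside $W$. We obtain $j+1$ disjoint paths from $A$ with at least $L_{j+1}$ vertices each, contrary to the choice of $j$.
\end{proof}

The next lemma lengthens one leg without harming the others.

\begin{lemma}\label{lem:reroute}
Let $P_1,\dots,P_\ell$ be disjoint paths with at most $k$ vertices in total, where $P_i$ starts at $a_i$. Suppose there are $\ell$ disjoint $k(k+1)$-paths that start in $V_{P_1}$. Then there are disjoint paths $P'_1,\dots,P'_\ell$, where $P'_i$ starts at $a_i$, such that $P'_1$ has at least $k$ vertices and every other $P'_i$ equals $P_i$ or has at least $k$ vertices.
\end{lemma}
\begin{proof}
Cut each of the long paths $Q_1,\dots,Q_\ell$ into $k+1$ blocks of $k$ vertices. Some block $I_j$ of $Q_j$ avoids every $P_i$; let $w_j$ be its first vertex. Let $G_0$ be the union of the $P_i$ and the initial segments of the $Q_j$ ending at the $w_j$. Then $I_j$ meets $G_0$ only in $w_j$.

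Put $A=\{a_1,\dots,a_\ell\}$ and $W=\{w_1,\dots,w_\ell\}$. Let $Z$ be a smallest set that meets all $A$--$W$ paths of $G_0$, choosing $Z=A$ if the minimum size is $\ell$. The path $P_1$ meets $Z$. Indeed, if $|Z|<\ell$ then some $Q_j$ avoids $Z$, and $P_1\cup Q_j$ connects $a_1$ to $w_j$ in $G_0$.

Menger's theorem gives disjoint $A$--$W$ paths $R_z$ in $G_0$, one for each $z\in Z$, where $R_z$ meets $Z$ exactly in $z$. If $P_i$ avoids $Z$, let $P'_i=P_i$. Otherwise let $P'_i$ follow $P_i$ to its first vertex $z\in Z$, then $R_z$ to its end $w_j$, and then $I_j$.

Let $U$ be the set of vertices reachable from $A\setminus Z$ in $G_0-Z$. The retained parts of the $P_i$ lie in $U$, apart from their last vertices in $Z$. The part of $R_z$ after $z$ avoids $U$, because $Z$ separates $A$ from $W$. Different $P_i$ use different $z$. Thus the $P'_i$ are disjoint paths.
\end{proof}

From now on, $\Lambda$ is the number in Lemma~\ref{lem:long} for $q=p$ and $L=k(k+1)$. A \emph{partial copy} $F$ is an embedding in $G$ of a graph obtained from $H$ by shortening some legs, possibly none, while keeping at least the first vertex of each. We write $C_F$ for the image of the core and $A_1,\dots,A_\ell$ for the images of the legs.

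\begin{lemma}\label{lem:trap}
Let $X$ be a transversal and $F$ a partial copy in $G-X$. There are a shortened leg $A_i$ and a set $Z$ with $|Z|\le3p$ such that no component of $G-X-Z$ that meets $A_i$ contains a $\Lambda$-path.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:long} in $G-X-C_F$ to the vertex set of each shortened leg. If the second outcome occurs for one of them, add $C_F$ to the separator and we are done.

Otherwise every shortened leg satisfies the hypothesis on $P_1$ in Lemma~\ref{lem:reroute}. Apply that lemma in $G-X-C_F$ to one shortened leg, and trim each path with at least $k$ vertices to the length of the corresponding leg of $H$. The chosen leg is now complete, complete legs remain complete, and the other legs are unchanged. There are still at most $k$ vertices in total. Repeating this step produces a copy of $H$ in $G-X$, a contradiction.
\end{proof}

A few additional deletions make all such regions small in any given measure.

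\begin{lemma}\label{lem:shatter}
For every graph $G$, every $\mu\in\mathbb R_{\ge0}^V$ and every $K>0$, there is a set $Y$ with $|Y|\le(3p+\Lambda)\mu(V)/K$ and the following property. Whenever $|Z|\le3p$, every component of $G-Y-Z$ without a $\Lambda$-path has mass at most $K$.
\end{lemma}
\begin{proof}
Start with $Y=\emptyset$. Suppose that a set $Z$ and a component $B$ violate the property. In a depth-first search tree of $B$, choose a deepest vertex $v$ whose subtree has mass more than $K$. Add $Z$ and the tree path from the root to $v$ to $Y$. This adds at most $3p+\Lambda$ vertices.

The subtrees of the children of $v$ are now components of $G-Y$ of mass at most $K$. So no later violating component meets the subtree of $v$. Hence there are at most $\mu(V)/K$ steps.
\end{proof}

\medskip\noindent{\bf The relaxation.}
Set
\[
\delta=\frac1{8p},\quad \eta=\frac{\delta}{8\Lambda},\quad K=\frac{3p+\Lambda}{\eta},\quad
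K'=\frac{4kK}{\delta},\quad m=\Bigl\lceil\log_2\frac{8K'}{\delta}\Bigr\rceil,\quad \tau=\frac{\delta}{32m}.
\]
Then $p\le m=O(p\log k)$, and therefore $3p\tau\le\delta/2$.

Given $\mu\in\mathbb R_{\ge0}^V$, call a partial copy $F$ \emph{light} if $\mu_v<\tau$ for all its vertices, $\mu(A_i)\le2\delta$ for all legs, and $\mu(A_i)\ge\delta$ for all shortened legs. A light partial copy has $\mu(F)\le2\delta p=1/4$. Every copy of $H$ whose vertices have $\mu_v<\tau$ contains a light partial copy: end each leg as soon as its mass reaches $\delta$.

For $x\in\mathbb R^V$, the system $\LP(\mu,x)$ has variables $y\in[0,1]^V$ and, for each partial copy $F$ that is light with respect to $\mu$, variables $b^F,z^F\in[0,1]^V$. They stand for the set $Y$, the region that traps a leg of $F$, and its separator $Z$. The constraints are as follows, where \eqref{c3}--\eqref{c6} are imposed for every light $F$.
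\begin{align}
& x(H')\ge1 && \text{for every copy $H'$ of $H$},\label{c1}\\
& y(V)\le\eta\,\mu(V),\label{c2}\\
& z^F(V)\le3p,\qquad \textstyle\sum_{v\in V}\mu_vb^F_v\le kK,\label{c3}\\
& \textstyle\sum_{v\in F}\mu_vb^F_v\ge\frac\delta2\bigl(1-x(F)-y(F)\bigr),\label{c4}\\
& b^F_u-b^F_v\le x_v+y_v+z^F_v && \text{for all adjacent $u,v$},\label{c5}\\
& b^F_{v_1}\le\textstyle\sum_{j=2}^{\Lambda}\bigl(x_{v_j}+y_{v_j}+z^F_{v_j}\bigr) && \text{for every path $v_1,\dots,v_\Lambda$}.\label{c6}
\end{align}
For fixed $\mu$, this system has polynomial size and is linear in $x$ and the variables together.

\begin{lemma}\label{lem:valid}
If $X$ is a transversal and $x\ge\mathbf 1_X$, then $\LP(\mu,x)$ is feasible for every $\mu\ge0$.
\end{lemma}
\begin{proof}
Increasing $x$ preserves feasibility, so let $x=\mathbf 1_X$. Apply Lemma~\ref{lem:shatter} to $G-X$ and put $y=\mathbf 1_Y$. Then \eqref{c1} and \eqref{c2} hold. If $F$ meets $X\cup Y$, the choice $b^F=z^F=0$ satisfies \eqref{c3}--\eqref{c6}.

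Otherwise take $A_i$ and $Z$ from Lemma~\ref{lem:trap}. Let $B$ be the union of the components of $G-X-Y-Z$ that meet $A_i$, and put $b^F=\mathbf 1_B$ and $z^F=\mathbf 1_Z$. There are at most $k$ such components. None contains a $\Lambda$-path, so each has mass at most $K$, which gives \eqref{c3}. Constraint \eqref{c4} holds because $\mu(A_i\setminus Z)\ge\delta-3p\tau\ge\delta/2$. Finally, $N(B)\subseteq X\cup Y\cup Z$, and every $\Lambda$-path that starts in $B$ visits $N(B)$. This gives \eqref{c5} and \eqref{c6}.
\end{proof}

\begin{lemma}\label{lem:fixed}
In polynomial time we can find $\mu\ge0$ with $\mu(V)\le\OPT+1$, together with a solution of $\LP(\mu,\mu)$.
\end{lemma}
\begin{proof}
Suppose first that we know $s=\OPT$, and let $X$ be an optimal transversal. The simplex $\Sigma=\{x:x\ge\mathbf 1_X,\ x(V)\le s+1\}$ lies in $[0,2]^V$ and has volume $1/n!$. Run the ellipsoid method~\cite{GLS} with the following oracle.

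If the queried point $\mu$ violates $\mu\ge0$ or $\mu(V)\le s+1$, return that inequality. Otherwise test $\LP(\mu,\mu)$, and stop if it is feasible. If it is infeasible, then $\mu$ lies outside the polyhedron $\{x:\LP(\mu,x)\text{ is feasible}\}$. A Farkas certificate gives, in polynomial time, a hyperplane that separates $\mu$ from this polyhedron. By Lemma~\ref{lem:valid} the polyhedron contains $\Sigma$.

Every returned inequality is thus valid for the same set $\Sigma$, so the method stops within a polynomial number of steps. To dispense with knowing $\OPT$, run it for that many steps with $s=0,1,\dots,n$ and take the first success.
\end{proof}

\medskip\noindent{\bf Rounding.}
Fix $\mu$ and the solution from Lemma~\ref{lem:fixed}, and put $\alpha=193p^2/\tau=O(p^4\log k)$.

\begin{lemma}\label{lem:region}
Let $G'$ be an induced subgraph of $G$ whose vertices satisfy $\mu_v<\tau$ and $y_v<\eta$. If $G'$ contains a copy of $H$, then in polynomial time we can find $B\subseteq V_{G'}$ with $0<\mu(B)\le K'$ and $|N_{G'}(B)|\le\alpha\mu(B)$.
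\end{lemma}
\begin{proof}
Take a light partial copy $F$ in $G'$, and write $b=b^F$ and $z=z^F$. We have $\mu(F)\le1/4$ and $y(F)\le k\eta\le1/4$, so \eqref{c4} gives $\sum_{v\in F}\mu_vb_v\ge\delta/4$. Let $S=\{v\in F:b_v\ge\delta/2\}$. The other vertices of $F$ contribute at most $\delta/8$ to the sum. Hence $\mu(S)\ge\delta/8$.

Put $\lambda_v=\mu_v+z_v$. The \emph{cost} of a path is the sum of $\lambda_v$ over all its vertices except the first. Let $d(v)$ be the least cost of a path from $S$ to $v$ in $G'$, and let $B(r)=\{v:d(v)\le r\}$.

A path in $G'$ that starts in $S$ and costs at most $\delta/8$ has fewer than $\Lambda$ vertices. Otherwise \eqref{c6}, applied to its first $\Lambda$ vertices, would give $\delta/2\le\delta/8+\Lambda\eta=\delta/4$. Summing \eqref{c5} along the path, we see that its last vertex $v$ has $b_v\ge\delta/2-\delta/8-\Lambda\eta=\delta/4$. By \eqref{c3},
\[
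\delta/8\le\mu(B(0))\le\mu(B(\delta/8))\le4kK/\delta=K'\le2^m\delta/8 .
\]
Since $4\tau m=\delta/8$, some $r_0\in\{0,4\tau,\dots,4\tau(m-1)\}$ satisfies $\mu(B(r_0+4\tau))\le2\mu(B(r_0))$.

Choose $r$ uniformly from $[r_0,r_0+2\tau]$. A vertex $v$ lies in $N_{G'}(B(r))$ only if $d(v)-\lambda_v\le r<d(v)$, which has probability at most $\lambda_v/(2\tau)$. If $v\notin B(r_0+4\tau)$, this event requires $\lambda_v>2\tau>2\mu_v$, and then $\lambda_v\le2z_v$. Therefore
\[
\mathbb E\,|N_{G'}(B(r))|\le\frac{\mu(B(r_0+4\tau))+2z(V)}{2\tau}
\le\frac{\mu(B(r_0))+3p}{\tau}\le\alpha\,\mu(B(r_0)),
\]
where the last step uses $\mu(B(r_0))\ge1/(64p)$. So one of the at most $n$ distinct sets $B(r)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:legs}]
We may assume $\OPT\ge1$, so that $\mu(V)\le2\OPT$. The algorithm has three steps.
\begin{enumerate}
\item Delete every vertex with $\mu_v\ge\tau$ or $y_v\ge\eta$, and call the remaining graph $G'$.
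\item While $G'$ contains a copy of $H$, find a set $B$ by Lemma~\ref{lem:region}. Delete $N_{G'}(B)$, set $B$ aside, and remove both sets from $G'$.
\item For each $B$ that was set aside, delete a minimum transversal of $G[B]$.
\end{enumerate}
By \eqref{c1}, $G[B]$ has at most $K'$ disjoint copies of $H$. Its optimum is thus at most $kK'$, and exhaustive search performs Step 3 in polynomial time.

No edge joins two of the sets $B$, or joins one of them to the final graph $G'$. Since $H$ is connected, the deleted vertices form a transversal. Step 1 deletes at most $\mu(V)/\tau+\mu(V)$ vertices, by \eqref{c2}. The sets $B$ are disjoint, so Step 2 deletes at most $\alpha\mu(V)$ vertices and Step 3 at most $\OPT$. The total is $O(p^4\log k)\cdot\OPT$.
\end{proof}

\section{Hardness of the Obstructions}\label{sec:hard}

We prove Theorem~\ref{thm:hard} one family at a time. In each reduction, vertices shared by many constraints have large degree. The main task is to prevent them from creating unintended copies of $H$.

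\subsection{Dumbbells}

Let $d$ be the length of the path from $u_1$ to $u_2$ in $H$, so $k-9\le d\le k$. Call a vertex of degree at least three a \emph{branch vertex}. Every copy of $H$ contains a path of length exactly $d$ between two branch vertices. We control such paths through their lengths modulo a small number.

Let $m$ be $100$ times the least positive integer that does not divide $d$. Then $m\nmid d$ and $100\le m=O(\log d)$. Choose $a,b\in\{1,\dots,m\}$ with $a+b\equiv d\pmod m$ such that none of $a$, $b$, $a-b$ is congruent to an integer in $[-8,8]$. This is possible because at most $17+17+34$ values of $a$ are excluded. Put $l=(d-a-b)/m=\Omega(k/\log k)$.

\medskip\noindent{\bf Reduction.}
Let $(G_0,s,t)$ be an instance of Length-Bounded Vertex Cut with bound $l$ and $n_0$ vertices. Construct $G$ as follows.
\begin{itemize}
\item Replace each of $s$ and $t$ by $n_0+1$ \emph{twins} with the same neighbors. Call the twins and the nonterminal vertices \emph{original}. Then replace every edge by a path of length $m$.
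\item For each twin of $s$ and each $i\in\{0,\dots,l\}$, take a new copy of $J_1$ and join its vertex $u_1$ to the twin by a path of length $a+im$.
\item For each twin of $t$, take a new copy of $J_2$ and join its vertex $u_2$ to the twin by a path of length $b$.
\end{itemize}

\noindent{\bf Completeness.}
Let $X_0$ be a feasible cut, and consider a path in $G-X_0$ between two branch vertices. Each end is original or lies in a copy of $J_1$ or $J_2$. If both ends lie in the same copy, the length is at most $4$. If one end lies in a copy of $J_1$ and the other in a copy of $J_2$, the path passes from a twin of $s$ to a twin of $t$. Its length is then at least $a+b+m(l+1)>d$.

In every other case the length is congruent modulo $m$ to one of
\[
0,\qquad a+j,\qquad b+j,\qquad 2a+j,\qquad 2b+j\qquad(0\le j\le8).
\]
By the choice of $m$, $a$ and $b$, none of these is congruent to $d$. Hence $X_0$ is a transversal.

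\medskip\noindent{\bf Soundness.}
Let $X$ be a transversal. We find a feasible cut of size at most $|X|$, and may assume $|X|\le n_0$. Assign an \emph{owner} to every vertex. An original vertex owns itself. A twin also owns the paths and copies attached to it, and the interiors of the subdivided edges at it. The interior of any other subdivided edge is owned by one of its ends.

Let $X_0$ be the set of nonterminal vertices that own a vertex of $X$. Some twin $s'$ of $s$ and some twin $t'$ of $t$ own no vertex of $X$. If $G_0-X_0$ had an $s$--$t$ path of length $l'\le l$, then $G-X$ would have an $s'$--$t'$ path of length $ml'$. Together with the attachment at $s'$ for $i=l-l'$ and the attachment at $t'$, this path would form a copy of $H$. So $X_0$ is feasible. The two optima are equal, and Theorem~\ref{thm:lbc} gives the factor $\Omega(k/\log k)$.

\subsection{Friendship Graphs and Cyclic Stars}

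Both reductions start from $D$-HVC and modify the incidence graph used by Lee and Wang~\cite{LW}. In both cases $k\le2D+1$.

\medskip\noindent{\bf Friendship graphs.}
For each vertex $v$ of the hypergraph create an edge $vv'$. For each hyperedge $e$ create a vertex $c_e$ adjacent to $v$ and $v'$ for all $v\in e$. Every triangle has the form $c_evv'$. A triangle that contains one of $v,v'$ contains both, so neither is the center of a copy of $H$. The copies are therefore exactly the $D$ triangles at a vertex $c_e$.

Thus a vertex cover is a transversal. Conversely, a transversal becomes a vertex cover when we replace $v'$ by $v$ and $c_e$ by a vertex of $e$. Theorem~\ref{thm:hvc} gives the factor $\Omega(k)$.

\medskip\noindent{\bf Cyclic stars.}
We first remove short cycles from the hypergraph by the random construction of~\cite{GL}.

\begin{lemma}\label{lem:girth}
Fix $g$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, $D$-HVC cannot be approximated within a factor less than $\frac49(D-1)$ on hypergraphs whose incidence graph has no cycle of length at most $2g$.
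\end{lemma}
\begin{proof}
Take an instance from Theorem~\ref{thm:hvc} with $\epsilon=1/8$ and $M$ hyperedges. Replace each vertex by a cloud of $B$ vertices. Replace each hyperedge by $aB$ independent random hyperedges, where $a=D8^D$ and each random hyperedge takes a uniform vertex from each of the $D$ clouds. The clouds of a vertex cover still form a vertex cover.

Fix an old hyperedge and a subset of density at least $\epsilon$ in each of its clouds. The probability that no random hyperedge lies in their union is at most $e^{-aB\epsilon^D}=e^{-DB}$. There are at most $M2^{DB}$ such choices, so for large $B$, with probability at least $9/10$ none of these events occurs. A set of density at least $3\epsilon$ has density at least $\epsilon$ in more than an $\epsilon$ fraction of the clouds. In the no case it therefore contains a new hyperedge.

A cycle of length $2j$ in the incidence graph consists of $j$ distinct random hyperedges and $j$ coincidences between disjoint pairs of their independent choices. The expected number of such cycles is at most $(aMB)^jD^jB^{-j}=(aMD)^j$. So for $B$ a sufficiently large polynomial, with probability at least $9/10$ there are at most $\epsilon B$ cycles of length at most $2g$. Delete a hyperedge from each. In the no case every vertex cover still has density at least $1-4\epsilon=1/2$, against at most $\frac9{8(D-1)}$ in the yes case.
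\end{proof}

Let $H$ consist of $J$ and $D$ leaves at $h\in V_J$. Put $g=|V_J|\le D$, and let $r$ be the distance in $J$ from $h$ to the nearest cycle. Take a hypergraph from Lemma~\ref{lem:girth}. For each hyperedge $e$, add a new copy $J_e$ of $J$ and join its vertex $h_e$ to the vertices of $e$. Then $J_e$ and $e$ span a copy of $H$. So a transversal becomes a vertex cover when we replace vertices of $J_e$ by a vertex of $e$.

Conversely, consider the image of $h$ in any copy of $H$. It has degree greater than $g$, so it is a hypergraph vertex or some $h_e$. It is also within distance $r$ of a cycle of length at most $g$. All such cycles lie in the graphs $J_e$, at distance at least $r+1$ from every hypergraph vertex. Hence the image is some $h_e$. This vertex has the same degree as $h$, so the copy contains all of $e$. Every vertex cover is therefore a transversal, and we obtain the factor $\Omega(k)$.

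\subsection{Subdivided Stars}

Let $H$ have $D$ legs. A vertex of degree exactly $D$ cannot be the center of a copy once one of its neighbors has lost all its other neighbors. We use this to require that some consistent pair of labels is deleted. The decoding is the usual one for the minimization form of Label Cover; see~\cite{Kortsarz}.

\medskip\noindent{\bf Reduction.}
Let $r$ be largest with $315^r<D$, and take an instance from Theorem~\ref{thm:lc}. Replace every vertex of $U$ by $9^r$ copies. The value is unchanged, the degrees in $W$ become $45^r$, and $|U|=m|W|$ for $m=15^r$. The graph $G$ has the following vertices.
\begin{itemize}
\item A vertex $(u,i)$ for each $u\in U$ and $i\in\Sigma_U$, and a set $T_{w,j}$ of $2m$ vertices for each $w\in W$ and $j\in\Sigma_W$.
\item For each edge $e=uw$, a center $c_e$ and vertices $y_{e,i}$ for $i\in\Sigma_U$. The vertex $y_{e,i}$ is adjacent to $c_e$, to $(u,i)$, and to all of $T_{w,\pi_e(i)}$. We also attach $D-7^r$ new legs with two vertices each to $c_e$. The vertices created in this item are \emph{private} to $e$.
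\end{itemize}
Each center has degree $D$, and every other vertex has degree at most $315^r<D$.

\medskip\noindent{\bf Completeness.}
Given a labeling $f$ that satisfies every edge, delete all vertices $(u,f(u))$ and all sets $T_{w,f(w)}$. This deletes $|U|+2m|W|=3|U|$ vertices. For $e=uw$, the vertex $y_{e,f(u)}$ is left with no neighbor except $c_e$. So no copy of $H$ remains.

\medskip\noindent{\bf Soundness.}
Suppose $X$ is a transversal with $|X|\le\beta|U|$, where $\beta=2^{\gamma r/2}/9$. Define
\[
L(u)=\{i:(u,i)\in X\},\qquad L(w)=\{j:|T_{w,j}\cap X|>m\}.
\]
On each side the average list size is at most $\beta$.

Let $e=uw$ have no private vertex in $X$. Then $\pi_e(i)\in L(w)$ for some $i\in L(u)$. Otherwise each $y_{e,i}$ could be continued either to $(u,i)$ or to one of at least $m\ge7^r$ surviving vertices of $T_{w,\pi_e(i)}$. Choosing these vertices to be distinct would give a copy of $H$ centered at $c_e$.

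At most a $\beta/3^r\le1/4$ fraction of the edges have a private vertex in $X$. By regularity and Markov's inequality, at least a quarter of the edges have no such vertex and have lists of size at most $4\beta$ at both ends. Choosing labels at random from the lists satisfies an expected fraction at least $1/(64\beta^2)>2^{-\gamma r}$ of the edges. So in the no case $\OPT>\beta|U|$. The gap is $\beta/3=k^{\Omega(1)}$, which completes the proof of Theorem~\ref{thm:hard}.

\section{The Dichotomy}\label{sec:dichotomy}

It remains to show that the two algorithms cover every class that omits a broom and avoids large obstructions.

\begin{lemma}\label{lem:structure}
Let $\mathcal H$ be a hereditary class of connected graphs that omits a broom and contains only finitely many obstructions. There is $t$ such that every $H\in\mathcal H$ has $\sigma(H)\le t$ or is $t$-bristled.
\end{lemma}
\begin{proof}
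Let $b$ be the parameter of an omitted broom. Choose $s\ge10$ so that every obstruction in $\mathcal H$ has fewer than $s$ vertices, and let $H\in\mathcal H$. Blocks are induced subgraphs, so every block, and hence every cycle, of $H$ has fewer than $s$ vertices. If $H$ has no branch vertex, it is a path or a cycle and $\sigma(H)<s$. Assume from now on that it has one.

\begin{claim}
Any two branch vertices are at distance less than $s$.
\end{claim}
\begin{proof}
Suppose $v_0,\dots,v_r$ is a shortest path between two branch vertices and $r\ge s$. Choose two neighbors $x,x'$ of $v_0$ other than $v_1$. They lie off the path and have no neighbor on it beyond $v_2$. Let $u_1$ be the last path vertex adjacent to one of them. The graph $J_1$ induced by $x,x',v_0,\dots,u_1$ is connected and has at most five vertices, and $u_1$ has degree at least two in it.

Define $J_2$ and $u_2$ in the same way at the other end. Since $r\ge10$, the two graphs are disjoint and nonadjacent. Together with the path they induce a dumbbell with more than $s$ vertices.
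\end{proof}

\begin{claim}
Every vertex $h$ has fewer than $2s^2$ neighbors that are not leaves.
\end{claim}
\begin{proof}
Such neighbors lie in components of $H-h$ with at least two vertices. In each of these components choose an edge $xx'$ with $x$ adjacent to $h$. If there were $2s$ components, then either $s$ of the vertices $x'$ would be adjacent to $h$ or $s$ of them would be nonadjacent. This would give an induced friendship graph or subdivided star with more than $s$ vertices. Moreover, the neighbors of $h$ in one component lie in a common block, so there are fewer than $s$ of them.
\end{proof}

Fix a branch vertex, and let $C$ be the set of non-leaf vertices within distance $2s$ of it. Then $H[C]$ is connected and $|C|\le c:=(2s^2)^{2s+1}$. The set $C$ contains every branch vertex. It also contains every cycle, since a cycle has fewer than $s$ vertices and passes through a branch vertex. Each component of $H-C$ is therefore a path attached to $C$ by one edge at one of its ends. So $C$ is a core, and at most $2s^2c$ of its legs have more than one vertex.

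Put $D=c+b$, and call a vertex of $C$ a \emph{hub} if it is adjacent to at least $D$ leaves. If there is no hub, then $\sigma(H)\le c+2s^2c+Dc$.

Suppose $h$ is a hub. If $H$ had a cycle, then $C$ and $D$ leaves of $h$ would induce a cyclic star with more than $s$ vertices. So $H$ is a tree. Two hubs at odd distance would give an odd double broom with more than $s$ vertices, so all hubs lie in one color class. Finally, every leg has fewer than $b$ vertices. Otherwise a path from $h$ into that leg, together with $b$ leaves of $h$, would contain the omitted broom as an induced subgraph. Removing the leaves adjacent to hubs leaves a tree with at most $t:=c+2s^2cb+Dc$ vertices, so $H$ is $t$-bristled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first case follows from Theorems~\ref{thm:legs} and~\ref{thm:bristled}. In the second case, Lemma~\ref{lem:structure} shows that $\mathcal H$ contains infinitely many obstructions. By Theorems~\ref{thm:hard} and~\ref{thm:known}, every large obstruction of types (a)--(e) is hard within $\Omega(k/\log k)$, and every large subdivided star is hard within $k^{\Omega(1)}$. A hereditary class that omits one subdivided star omits all larger ones, which gives the last assertion.
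\end{proof}

\begin{thebibliography}{99}
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.
\bibitem{BEHKM} N.~Br\"ustle, T.~Elbaz, H.~Hatami, O.~Kocer, and B.~Ma. Approximation algorithms for hitting subgraphs. arXiv:2011.14450.
\bibitem{CFLP} R.~Carr, L.~Fleischer, V.~Leung, and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.
\bibitem{DGKR} I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J. Comput.}, 34(5), 2005.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.
\bibitem{FKLM} A.~E. Feldmann, Karthik C.~S., E.~Lee, and P.~Manurangsi. A survey on approximation in parameterized complexity: hardness and algorithms. arXiv:2006.04411.
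\bibitem{GVY} N.~Garg, V.~Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 25(2), 1996.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GLLMW} A.~Gupta, E.~Lee, J.~Li, P.~Manurangsi, and M.~W{\l}odarczyk. Losing treewidth by separating subsets. In \emph{SODA}, 2019. arXiv:1804.01366.
\bibitem{GL} V.~Guruswami and E.~Lee. Inapproximability of $H$-Transversal/Packing. \emph{SIAM J. Discrete Math.}, 31(3), 2017. arXiv:1506.06302.
\bibitem{JM} B.~M.~P. Jansen and D.~Marx. Characterizing the easy-to-find subgraphs from the viewpoint of polynomial-time algorithms, kernels, and Turing kernels. In \emph{SODA}, 2015. arXiv:1410.0855.
\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{STOC}, 2002.
\bibitem{Kortsarz} G.~Kortsarz. On the hardness of approximating spanners. \emph{Algorithmica}, 30(3), 2001.
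\bibitem{LeeCut} E.~Lee. Improved hardness for cut, interdiction, and firefighter problems. In \emph{ICALP}, 2017. arXiv:1607.05133.
\bibitem{LeePath} E.~Lee. Partitioning a graph into small pieces with applications to path transversal. \emph{Math. Program.}, 177, 2019. arXiv:1607.05122.
\bibitem{LW} E.~Lee and P.~Wang. Strong hardness of approximation for tree transversals. arXiv:2112.01710.
\bibitem{LY} C.~Lund and M.~Yannakakis. The approximation of maximum subgraph problems. In \emph{ICALP}, 1993.
\bibitem{MN} L.~Montejano and V.~Neumann-Lara. A variation of Menger's theorem for long paths. \emph{J. Combin. Theory Ser. B}, 36, 1984.
\bibitem{UGT} OpenAI. The Unique Games Theorem. Preprint, September 2026. \url{https://github.com/openai/math}.
\bibitem{Perfect} H.~Perfect. Applications of Menger's graph theorem. \emph{J. Math. Anal. Appl.}, 22, 1968.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
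\end{thebibliography}

\appendix

\section{Approximation Algorithm for Bristled Trees}\label{sec:bristled}

We prove Theorem~\ref{thm:bristled}. Let $H$ consist of a tree $T$ with $t\le k$ vertices and $D_h\ge0$ leaves at each vertex $h$ of a color class $T_0$. For $I\subseteq T_0$ put $D_I=\sum_{h\in I}D_h$.

The algorithm rounds a linear program independently, and then deletes the vertices at which the rounding failed. Since all bristles lie in one color class, few vertices can fail.

\medskip\noindent{\bf The relaxation.}
Consider an embedding $\phi$ of $T$ in $G$, together with sets $N_h\subseteq N(\phi(h))\setminus\phi(T)$ of size at most $2k$ for $h\in T_0$. Put $N_I=\bigcup_{h\in I}N_h$ and $s_I=|N_I|-D_I+1$. We call this configuration a \emph{frame} if $s_I\ge1$ for all nonempty $I\subseteq T_0$. By Hall's theorem, a transversal that avoids $\phi(T)$ contains at least $s_I$ vertices of $N_I$ for some nonempty $I$. So every transversal satisfies
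\begin{equation}\label{frame}
x(\phi(T))+\sum_{\emptyset\ne I\subseteq T_0}\frac{x(N_I)}{s_I}\ge1\qquad\text{for every frame}.
\end{equation}
Let $x\ge0$ minimize $x(V)$ subject to \eqref{frame}. Then $x(V)\le\OPT$. Put
\[
\beta=\frac1{t2^{t+1}},\qquad \lambda=\Bigl\lceil\frac8\beta\ln\frac{6k}{\beta}\Bigr\rceil .
\]
Delete every vertex with $x_v\ge1/\lambda$, and call the remaining graph $G'$. From now on, degrees and neighborhoods refer to $G'$. A vertex is \emph{big} if its degree is at least $3k$. A vertex $v$ is \emph{loaded} if it is not big and $x(N(v))\ge\beta$.

\begin{lemma}\label{lem:loaded}
Suppose an embedding $\phi$ of $T$ extends to a copy of $H$ in $G'$. Then there are $I\subseteq T_0$ and $h\in I$ such that $\phi(h)$ is loaded and
\[
x(N(\phi(h)))\ge\beta\bigl(|N(\phi(I))\setminus\phi(T)|-D_I+1\bigr).
\]
\end{lemma}
\begin{proof}
Call $h\in T_0$ \emph{saturated} if $\phi(h)$ has at least $2k$ neighbors outside $\phi(T)$. Let $N_h$ consist of $2k$ of these neighbors if $h$ is saturated, and of all of them otherwise. This is a frame.

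If $I$ has a saturated member, then $s_I\ge|N_I|/2$, and its term in \eqref{frame} is at most $2/\lambda$. These terms and $x(\phi(T))$ add up to at most $(2^{t+1}+t)/\lambda\le1/2$. So some $I$ without saturated members has $x(N_I)\ge2^{-t-1}s_I$, and some $h\in I$ has $x(N_h)\ge\beta s_I\ge\beta$. Here $N_I=N(\phi(I))\setminus\phi(T)$, and the degree of $\phi(h)$ is less than $2k+t\le3k$.
\end{proof}

\begin{lemma}\label{lem:few}
There are at most $6k\,x(V)/\beta$ loaded vertices.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the bipartite graph on the loaded and the big vertices, formed by the edges of $G'$ between these two sets. Suppose $\Gamma$ has a nonempty subgraph of minimum degree at least $t$. We can embed $T$ greedily in this subgraph so that $T_0$ is mapped to big vertices. This embedding extends to a copy of $H$, contradicting Lemma~\ref{lem:loaded}. So the vertices of $\Gamma$ can be ordered such that each has fewer than $t$ later neighbors in $\Gamma$.

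Let $v$ be loaded. Its later neighbors in $\Gamma$ have mass at most $t/\lambda\le\beta/2$. Charge $v$ to its other neighbors in $G'$, which have mass at least $\beta/2$. A vertex that is not big is charged fewer than $3k$ times. A big vertex is charged only by its later neighbors in $\Gamma$, hence fewer than $t$ times. The bound follows.
\end{proof}

\medskip\noindent{\bf Rounding.}
Form a set $Y$ by choosing each vertex $v$ of $G'$ independently with probability $\lambda x_v$. A loaded vertex $v$ \emph{fails} if $|Y\cap N(v)|<\lambda x(N(v))/2$. Delete $Y$ and all vertices that fail.

Suppose a copy of $H$ survives, with $T$ embedded by $\phi$, and take $I$ and $h$ from Lemma~\ref{lem:loaded}. The vertex $\phi(h)$ did not fail, the set $Y$ avoids $\phi(T)$, and $\lambda\beta/2\ge1$. So fewer than $D_I$ vertices of $N(\phi(I))\setminus\phi(T)$ survive. This is impossible, since the copy uses $D_I$ of them as leaves. Thus every outcome is a transversal.

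By the Chernoff bound, a loaded vertex fails with probability at most $e^{-\lambda\beta/8}\le\beta/(6k)$. By Lemma~\ref{lem:few}, the expected number of failures is at most $x(V)$. The threshold step and $Y$ together delete at most $\lambda x(V)$ vertices in expectation. The expected cost is therefore at most $(\lambda+1)\OPT=O(t2^t(t+\log k))\cdot\OPT$.

Each failure event depends on fewer than $3k$ random choices, so conditional expectations of $|Y|$ plus the number of failures can be computed exactly in polynomial time. Fixing the choices one at a time makes the algorithm deterministic. This proves Theorem~\ref{thm:bristled}.

\end{document}
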